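\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Universal Growth from Average Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\^anzei, Mehta, and Nisan proved that proportional response makes an economy with additive production grow whenever a central planner could, and that it separates the producers into rich and poor. We give simpler proofs of both theorems.

The growth proof uses no cycles. Average the market prices over the first $T$ rounds, and let $r$ be the highest return on any production activity at these prices. Up to constants, the market has grown by at least $r^T$, and no planner can grow by more. This gives universality and the optimal rate together. The inequality theorem follows from a telescoping sum, and the best cycle need not be unique.
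\end{abstract}

\section{Introduction}

In von Neumann's theory of an expanding economy \cite{vN}, limits to growth are certified by prices: if no activity multiplies the value of its inputs by more than $r$, then no plan expands the economy at a rate above $r$. The theory describes an equilibrium, and leaves aside how producers acting on their own would achieve the best rate.

Br\^anzei, Mehta, and Nisan \cite{BMN} showed that, for additive production, a local bidding rule achieves it. Their analysis measures the market and the planner separately against the cycles of the production network. In this paper we compare the two directly. Market prices may oscillate forever, but their time averages are certificates of von Neumann's kind.

\subsection{Model Overview and Example}

Each of $n$ producers makes one good, and producer $i$ can turn a unit of good $j$ into $a_{i,j}$ units of good $i$. At prices $v$, this activity has \emph{return} $a_{i,j}v_i/v_j$, the value of its output divided by the value of its input.

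For example, take $a_{1,1}=a_{2,2}=1/2$, $a_{1,2}=1/4$, and $a_{2,1}=9$. At prices $(6,1)$, using one's own good has return $1/2$ and using the other good has return $3/2$. So no allocation multiplies the value of the stock by more than $3/2$ per round, and swapping the goods attains this factor.

In the market, nobody chooses the allocation. Every good is shared in proportion to the money bid on it. Each producer then divides his revenue among his inputs according to how much of his output came from each.

\subsection{Our Results}

A mechanism is \emph{universal} if it grows every economy that some mechanism can grow. We reprove the main theorem of \cite{BMN} together with its quantitative form (their Theorems 1 and 3 and Corollary 3).

\medskip\noindent
\textbf{Theorem \ref{thm:growth}} (Universal growth, informal)\textbf{.} \emph{The proportional dynamic is universal. In every round, its total amount of goods is within a constant factor of the most that any mechanism could have.}
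\medskip

The original argument has three components: a characterization of feasible growth by cycles, an upper bound on growth in terms of the best cycle, and the evolution of a ``volume'' attached to each cycle. The last of these is already a short calculation, and our identity (\ref{eq:edge}) is its single-edge form. The new step is to multiply this identity over time on one edge, instead of around a cycle. This produces the prices that bound the planner, so neither the characterization nor the bound by the best cycle is needed. The constant is explicit.

We also reprove the second main result of \cite{BMN} (their Theorems 2 and 4 and Proposition 4).

\medskip\noindent
\textbf{Theorem \ref{thm:ineq}} (Inequality, informal)\textbf{.} \emph{The producers on the most efficient cycles stay within a constant factor of one another, and the amount of any other producer becomes negligible compared with theirs.}
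\medskip

Here the saving is larger. The original proof assumes a unique best cycle. It follows the goods that leave this cycle along a subsequence of rounds, deduces by contradiction that trade concentrates on the cycle, and then analyzes the remaining players (Lemmas 1--4, Proposition 7, and Theorem 4 there). We replace these steps by one telescoping sum, and concentration of trade becomes a corollary. For the lower bound on the rich players we keep the volume argument of \cite{BMN}. All proofs are given in full.

\subsection{Open Problems}

Open Problem 1 of \cite{BMN} asks whether each player on a cycle of product greater than one must grow. Proposition \ref{prop:example}, a by-product of our estimates, shows that the answer is no. We do not determine which players grow in general, or whether the best cycles eventually hold all the money; both questions are raised in \cite{BMN}. Since prices make sense for any technology, it is also natural to ask whether averaging them proves universality beyond additive production.

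\subsection{Related Work}

The model and both theorems are due to \cite{BMN}. Our numbering and comparisons refer to the arXiv version; we have not examined the proofs in the journal version \cite{BMNj}. Trading posts go back to Shapley and Shubik \cite{SS}. Proportional response has been analyzed in markets with fixed supplies \cite{WZ,Z,BDR}, where writing the update multiplicatively in terms of prices is standard; see the survey \cite{Bsurvey}. Br\^anzei \cite{Btft} studies a production dynamic without money, using telescoping products on cycles of length at most two.

Our tools are classical. Lemma \ref{lem:dual} is weak duality for von Neumann's model. Extracting a dual solution from the time average of a multiplicative process is the idea behind Freund and Schapire's proof of the minimax theorem \cite{FS}. The telescoping sum is the value-loss method of turnpike theory \cite{R,M}. Lemma \ref{lem:strict} is a strict form of the Fiedler--Pt\'ak scaling \cite{FP}, known in max algebra as strict visualization \cite{SSB}. Our contribution is their application to this dynamic.

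\paragraph{Organization.} Sections 2 and 3 set up the economy and the dynamic. Growth is proved in Section 4 and inequality in Section 5.

\section{Model}

An economy consists of players $N=\{1,\dots,n\}$ and coefficients $a_{i,j}\ge 0$, not all zero. We call $(i,j)$ an \emph{edge} if $a_{i,j}>0$, that is, if player $i$ can use good $j$. Self-loops are allowed. As in \cite{BMN}, the resulting digraph is strongly connected. Let $a_{\max}$ and $a_{\min}$ be the largest and smallest coefficients on edges, and put $\rho=a_{\max}/a_{\min}$.

\subsection{Mechanisms}

Write $x_i(t)$ for the amount of good $i$ in round $t$, where the values $x_i(0)>0$ are given. A \emph{mechanism} gives player $i$ a fraction $\beta_{i,j}(t)\ge0$ of good $j$, with $\sum_i\beta_{i,j}(t)\le1$, after which
\[
x_i(t+1)=\sum_j a_{i,j}\,\beta_{i,j}(t)\,x_j(t).
\]
The total amount under a mechanism $\mathcal M$ is $X_{\mathcal M}(t)=\sum_i x_i(t)$. The economy \emph{grows} if this total tends to infinity, and player $i$ grows if $x_i(t)$ does.

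\subsection{Cycles}

Cycles are simple and directed. The \emph{product} of a cycle $C$ is $\alpha(C)=\prod_{(i,j)\in C}a_{i,j}$, and $C$ is \emph{good} if $\alpha(C)>1$. Let $w=\max_C\alpha(C)^{1/|C|}$. The cycles attaining this maximum are the \emph{best} cycles, and their edges are \emph{critical}. A player is \emph{rich} if he lies on a best cycle, and \emph{poor} otherwise.

\subsection{General Mechanisms}

Any choice of prices bounds every mechanism.

\begin{lemma}\label{lem:dual}
Let $v_1,\dots,v_n>0$ and $r=\max_{i,j}a_{i,j}v_i/v_j$. Then $X_{\mathcal M}(T)\le\rho^{n-1}r^T X_{\mathcal M}(0)$ for every mechanism $\mathcal M$ and every $T$.
\end{lemma}
\begin{proof}
Since $v_ia_{i,j}\le rv_j$, we have $\sum_i v_ix_i(t+1)\le r\sum_j v_jx_j(t)$. Hence
\[
X_{\mathcal M}(T)\le\frac{\max_i v_i}{\min_i v_i}\;r^T X_{\mathcal M}(0).
\]
If $r\le a_{\max}$, then $v_i\le\rho v_j$ on every edge, so by strong connectivity the fraction is at most $\rho^{n-1}$. If $r>a_{\max}$, the same display with all prices equal to $1$ gives the better bound $a_{\max}^TX_{\mathcal M}(0)$.
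\end{proof}

\section{Trading Post}

Let $b_{i,j}(t)$ be the money that player $i$ bids on good $j$. Following \cite{BMN}, the initial bids are positive exactly on the edges, and the currency is scaled so that they sum to $1$.

\begin{definition}[Proportional dynamic]
In round $t$, player $j$ earns $B_j(t+1)=\sum_i b_{i,j}(t)$, so the unit price of his good is $p_j(t)=B_j(t+1)/x_j(t)$. The purchases, output, and new bids of player $i$ are
\[
y_{i,j}(t)=\frac{b_{i,j}(t)}{p_j(t)},\qquad
x_i(t+1)=\sum_j a_{i,j}\,y_{i,j}(t),\qquad
b_{i,j}(t+1)=\frac{a_{i,j}\,y_{i,j}(t)}{x_i(t+1)}\,B_i(t+1).
\]
\end{definition}

Every player has an incoming and an outgoing edge, so by induction the amounts, the prices, and the bids on edges stay positive. Goods are sold in full: $\sum_i y_{i,j}(t)=x_j(t)$. Revenue is spent in full: $\sum_j b_{i,j}(t+1)=B_i(t+1)$. Thus the bids always sum to $1$. From now on $x_i(t)$ refers to this dynamic, and $X(t)=\sum_i x_i(t)$.

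\section{Growth}

For each edge put $z_{i,j}(t)=b_{i,j}(t)\,x_i(t)$, so that $z_{i,j}(t)\le x_i(t)$. Let $c>0$ be the least value of $z_{i,j}(0)$ on an edge.

\begin{theorem}[Universal growth]\label{thm:growth}
For every mechanism $\mathcal M$ started from the same amounts, and every $T\ge1$,
\[
X(T)\ge\frac{c}{\rho^{n-1}X(0)}\;X_{\mathcal M}(T).
\]
In particular, the proportional dynamic is universal.
\end{theorem}
\begin{proof}
Substituting $y_{i,j}(t)=b_{i,j}(t)/p_j(t)$ and $B_i(t+1)=p_i(t)x_i(t)$ in the bid update shows that $z_{i,j}$ compounds at the current return of its edge:
\begin{equation}\label{eq:edge}
z_{i,j}(t+1)=\frac{a_{i,j}\,p_i(t)}{p_j(t)}\;z_{i,j}(t).
\end{equation}
Let $v_i$ be the geometric mean of $p_i(0),\dots,p_i(T-1)$, and choose an edge $(i,j)$ with the highest return $r=a_{i,j}v_i/v_j$. Iterating (\ref{eq:edge}) on this edge gives
\begin{equation}\label{eq:lower}
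X(T)\ge z_{i,j}(T)=r^Tz_{i,j}(0)\ge c\,r^T.
\end{equation}
On the other hand, $X_{\mathcal M}(T)\le\rho^{n-1}r^TX(0)$ by Lemma \ref{lem:dual}.
\end{proof}

Universality is also phrased in \cite{BMN} as growth of every economy that has a good cycle. This form follows from (\ref{eq:lower}) without Lemma \ref{lem:dual}. At any prices, the returns around a cycle $C$ multiply to $\alpha(C)$. Hence $r\ge w$ and $X(T)\ge c\,w^T$, and $w>1$ if there is a good cycle.

\section{Inequality}

We now choose fixed prices at which every use of a non-critical edge loses value relative to the rate $w$. The total loss cannot exceed the initial value, which limits how much the poor can ever produce. There may be several best cycles, and they need not be good.

\begin{lemma}\label{lem:strict}
There are $u_1,\dots,u_n>0$ such that $a_{i,j}u_i\le wu_j$ on every edge, with strict inequality on the non-critical edges.
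\end{lemma}
\begin{proof}
Give an edge the weight $q_{i,j}=a_{i,j}/w$ if it is critical, and $q_{i,j}=(1+\epsilon)a_{i,j}/w$ otherwise. The weight of a walk is the product of its edge weights. Best cycles have weight $1$, and for small $\epsilon>0$ the finitely many other cycles have weight below $1$. Deleting a cycle from a walk therefore never lowers its weight, so the walks ending at $j$ have a maximum weight $u_j>0$. Appending $(i,j)$ to a heaviest walk ending at $i$ shows that $u_iq_{i,j}\le u_j$.
\end{proof}

\begin{theorem}[Inequality]\label{thm:ineq}
Every rich player has $x_i(t)=\Theta(w^t)$, and every poor player has $\sum_t x_i(t)/w^t<\infty$. Consequently, if $i$ is rich, then $x_i(t)/x_j(t)$ is bounded when $j$ is rich and tends to infinity when $j$ is poor.
\end{theorem}
\begin{proof}
Let $V(t)=w^{-t}\sum_i u_ix_i(t)$, with $u$ from Lemma \ref{lem:strict}. Since all goods are sold,
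\begin{equation}\label{eq:loss}
V(t)-V(t+1)=\sum_{\text{edges }(i,j)}(wu_j-a_{i,j}u_i)\,\frac{y_{i,j}(t)}{w^{t+1}}.
\end{equation}
Every term is nonnegative, so $V(t)\le V(0)$. Thus $x_i(t)\le\zeta w^t$ for all $i$ and $t$, where $\zeta=V(0)/\min_i u_i$.

The sum of (\ref{eq:loss}) over all $t$ is at most $V(0)$, so
\begin{equation}\label{eq:sum}
\sum_t y_{i,j}(t)/w^t<\infty\qquad\text{for every non-critical edge }(i,j).
\end{equation}
A poor player $i$ buys only along non-critical edges. Hence $x_i(t+1)/w^t=\sum_j a_{i,j}y_{i,j}(t)/w^t$ is summable.

For the rich, multiply (\ref{eq:edge}) around a cycle $C$. The prices cancel, leaving the volume identity of \cite{BMN}:
\begin{equation}\label{eq:volume}
\prod_{(i,j)\in C}z_{i,j}(t)=\alpha(C)^t\prod_{(i,j)\in C}z_{i,j}(0).
\end{equation}
On a best cycle of length $k$, this product is at least $(cw^t)^k$ and each of its factors is at most $\zeta w^t$. Therefore $x_i(t)\ge z_{i,j}(t)\ge c^k\zeta^{1-k}w^t$ for every $(i,j)\in C$.
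\end{proof}

\begin{corollary}
If $j$ is rich and the edge $(i,j)$ is not critical, then the fraction of good $j$ bought by $i$ tends to $0$. So if the best cycle is unique, the fraction of each of its goods sold along the cycle tends to $1$.
\end{corollary}
\begin{proof}
The fraction is $y_{i,j}(t)/x_j(t)=O(y_{i,j}(t)/w^t)$, which tends to $0$ by (\ref{eq:sum}).
\end{proof}

Finally, the growth guarantee for players on a good best cycle does not extend to all good cycles.

\begin{proposition}\label{prop:example}
There is an economy in which a player on a good cycle fails to grow, for all initial amounts and bids as above.
\end{proposition}
\begin{proof}
Take four players and the five edges $a_{1,2}=a_{2,3}=a_{3,1}=4$, $a_{3,4}=1$, $a_{4,1}=1/8$. The best cycle is $(1,2,3)$, with $w=4$. The cycle $(1,2,3,4)$ has product $2$, so it is good. The proof of Theorem \ref{thm:ineq} shows that $z_{i,j}(t)$ and $x_i(t)$ are both $\Theta(4^t)$ along the best cycle. In particular $b_{3,1}(t)$, and hence $B_3(t)$, is $\Theta(1)$.

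Player $3$ buys all of good $4$, and player $4$ spends all his money on good $1$. So for $t\ge2$,
\[
z_{3,4}(t)=x_4(t-1)B_3(t)=\Theta\bigl(x_4(t-1)\bigr),\qquad
z_{4,1}(t)=x_4(t)\,b_{3,4}(t-1)=\Theta\bigl(4^{-t}x_4(t)\,x_4(t-2)\bigr).
\]
Substituting in (\ref{eq:volume}) for the cycle $(1,2,3,4)$ gives $x_4(t)\,x_4(t-1)\,x_4(t-2)=\Theta(2^{-t})$. Hence $\liminf_t x_4(t)=0$.
\end{proof}

\end{document}
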